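\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Amenability of distributional lattices]{A short proof of the amenability criterion for distributional lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distributional lattices, introduced by Paquette, are random substitutes for lattices in a Riemannian symmetric space. His main theorem says that their Delaunay graphs are invariantly amenable exactly when the space is amenable. We give a short, self-contained proof. In one direction, every vertex receives a copy of a F{\o}lner set and is labelled by the first Poisson arrival in that copy. In the other, a deterministic inequality bounds the boundary layer of a union of Voronoi cells in terms of its edge boundary. The proof needs no measured equivalence relations, no structure theory and no volume growth estimates.
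\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Symmetric spaces and their isometries}

Let $\M$ be a Riemannian symmetric space of positive dimension. Thus $\M$ is connected, and each $m\in\M$ is fixed by an isometric involution $\sigma_m$ reversing the geodesics through $m$. We write $d$ for distance, $\Vol$ for volume, $B(x,r)$ for the open ball and $|\cdot|$ for cardinality. Fix a base point $o$ and put $b(r)=\Vol B(o,r)$.

The space $\M$ is complete, its isometry group $G$ acts transitively, and the stabilizer $K$ of $o$ is compact (see \cite[Chapter IV]{Helgason}). The sets
\[
  S_r=\{s\in G: d(o,so)<r\},\qquad r>0,
\]
are open, relatively compact and increase to $G$. Let $dk$ be the Haar probability measure of $K$, and let $dg$ be the left Haar measure of $G$ whose image under $g\mapsto go$ is $\Vol$.

Symmetry is used only to see that $G$ is unimodular. If $m$ is the midpoint of a geodesic from $o$ to $go$, then $g\in\sigma_mK$. The modular function is trivial on the compact groups $K$ and $\{1,\sigma_m\}$, hence on $G$. So $dg$ is also invariant under right translations and inversion, and for all $x\in\M$ and Borel $A\subset\M$,
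\begin{equation}\label{eq:haar}
  \int_G\one_A(gx)\,dg=\int_G\one_A(g^{-1}x)\,dg=\Vol A.
\end{equation}

\subsection*{Voronoi cells and Delaunay graphs}

Let $P\subset\M$ be nonempty and locally finite. The \emph{Voronoi cell} with \emph{nucleus} $x\in P$ is the closed set
\[
  \V(x)=\{y\in\M: d(y,x)=d(y,P)\}.
\]
In the \emph{Delaunay graph} on $P$, distinct nuclei are adjacent, $x\sim y$, if their cells meet. This is the same as asking that $x$ and $y$ lie on the boundary of an open ball containing no nucleus. One may instead require the cells to meet in codimension one. The two conventions can differ for degenerate $P$, and our proof covers both (Remark~\ref{rem:facets}). For $C\subset P$, let $\partial_EC$ be the set of edges joining $C$ to $P\setminus C$.

\subsection*{Palm processes}

A simple point process $\PP$ on $\M$ is \emph{stationary} if its law is $G$-invariant. We always assume that its intensity $\lambda$ is positive and finite. A function of a configuration and some of its points is called \emph{invariant} if it is Borel, takes values in $[0,\infty]$, and is unchanged when one isometry is applied to all its arguments. The \emph{Palm process} $\PP_o$ is $\PP$ conditioned to contain $o$. All we need from its definition is that, for invariant $h$ and Borel $A\subset\M$,
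\begin{equation}\label{eq:palm}
  \E\sum_{x\in\PP\cap A}h(\PP,x)=\lambda\Vol(A)\,\E\,h(\PP_o,o).
\end{equation}

\begin{definition}[\cite{Paquette}]
The Palm process $\PP_o$ of a stationary point process is a \emph{distributional lattice} if $\E\Vol\V(o)<\infty$ and $\E\deg(o)<\infty$.
\end{definition}

\subsection*{Unimodular percolations}

The \emph{embedded Delaunay graph} of $\PP_o$ is its Delaunay graph, rooted at $o$ and marked by its position in $\M$. Positions are taken up to isometry, as they must be for mass transport to hold.

A \emph{percolation} is a random set $\omega$ of \emph{open} edges, defined jointly with $\PP_o$. (Closing a vertex has the same effect on clusters as closing its edges, so we never close vertices.) Following \cite{AL}, we call $\omega$ \emph{unimodular} if for every invariant $f$,
\begin{equation}\label{eq:mtp}
  \E\sum_{x\in\PP_o}f(\PP_o,\omega,o,x)=\E\sum_{x\in\PP_o}f(\PP_o,\omega,x,o).
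\end{equation}
Let $C(x)$ be the open cluster of $x$. The percolation is \emph{finitary} if almost surely all clusters are finite.

An \emph{equivariant rule} is a probability kernel $\kappa(P,d\omega)$ from configurations to sets of Delaunay edges such that $\kappa(gP,\cdot)$ is the image of $\kappa(P,\cdot)$ under $g$, for all $g\in G$. The following fact is standard; compare \cite{BS}, \cite{AM} and \cite[Theorem 1.4]{Paquette}. We prove it in Section~\ref{sec:dl} for completeness.

\begin{proposition}\label{prop:mtp}
A percolation drawn from $\PP_o$ by an equivariant rule is unimodular.
\end{proposition}

\subsection*{Amenability}

The space $\M$ is \emph{amenable} if for all $r,\epsilon>0$ there is a Borel set $F\subset\M$ with $0<\Vol F<\infty$ and
\begin{equation}\label{eq:folner}
  \Vol(sF\sd F)\le\epsilon\Vol F\qquad\text{for all }s\in S_r.
\end{equation}
Using all compact subsets of $G$ in place of the sets $S_r$ gives the same notion. The embedded Delaunay graph is \emph{invariantly amenable} if
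\[
  \inf_\omega\ \E\,\frac{|\partial_EC(o)|}{|C(o)|}=0,
\]
where $\omega$ ranges over finitary unimodular percolations. Our purpose is to give a simple proof of the main theorem of \cite{Paquette}, which is Theorem 1.7 in the arXiv numbering.

\begin{theorem}[Paquette]\label{thm:main}
For any Riemannian symmetric space $\M$, these statements are equivalent.
\begin{enumerate}
\item $\M$ is amenable.
\item Every distributional lattice in $\M$ has an invariantly amenable embedded Delaunay graph.
\item Some distributional lattice in $\M$ has an invariantly amenable embedded Delaunay graph.
\end{enumerate}
\end{theorem}

The point processes need not be ergodic and may have symmetries. The space may be compact and need not be simply connected.

\subsection*{Earlier work and sources of the argument}

In \cite{Paquette}, the implication $(3)\Rightarrow(1)$ is approached through five simultaneous Markov estimates and a division of the vertices into good and bad ones. From that argument we keep the union of the cells in a cluster, the truncation of cells at a large radius, and averaging over clusters. The rest is replaced by one deterministic inequality, Lemma~\ref{lem:boundary}, in the spirit of Kanai's comparison of manifolds with graphs \cite{Kanai}.

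Two steps in the arXiv version of \cite{Paquette} appear to need repair. The argument for $(1)\Rightarrow(2)$, which cuts the graph along a sparse Poisson--Voronoi tessellation, does not invoke amenability, and it bounds from above a probability that must be shown to be close to $1$. The argument for $(3)\Rightarrow(1)$ takes the union of cells itself as the set $F$ in \eqref{eq:folner}, although an isometry that barely moves $o$ may move distant cells far. We use a different percolation for the first step. For the second we use Lemma~\ref{lem:folner}, an instance of Namioka's level set method \cite{Namioka}.

A second route goes through orbit equivalence. For a free probability-preserving action of a unimodular group, the cross section equivalence relation is amenable exactly when the group is \cite[Proposition 4.3]{KPV}. Amenable relations are hyperfinite by the Connes--Feldman--Weiss theorem \cite{CFW}. Mellick \cite{Mellick} developed this for free point processes on groups, and Khezeli \cite{Khezeli} used equivalence relations to treat amenability of unimodular measured metric spaces. To reach Theorem~\ref{thm:main} this way, one must also lift the process to $G$, make the action free, and translate hyperfiniteness into percolation. None of these results or reductions is needed here.

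The coupling behind our percolation is Broder's minimum-element rule \cite{Broder}, in the Poisson form described by Angel and Spinka \cite{AS}. Building invariant percolations with finite clusters from randomly placed F{\o}lner sets goes back to Benjamini, Lyons, Peres and Schramm \cite{BLPS}. See \cite{ET} for a related passage from amenability to random finite partitions. We give each vertex a random frame, which lets the coupling be applied directly to the sets in \eqref{eq:folner}.

\subsection*{Outline of the paper}

Section~\ref{sec:dl} proves Proposition~\ref{prop:mtp} and Theorem~\ref{thm:main}. The implication $(2)\Rightarrow(3)$ requires one example of a distributional lattice, which is constructed in Section~\ref{sec:exist}.

\section{Amenability of distributional lattices}\label{sec:dl}

We start with mass transport.

\begin{proof}[Proof of Proposition~\ref{prop:mtp}]
Integrating $f$ against $\kappa(P,d\omega)$ leaves an invariant function of $(P,x,y)$, so we may assume that $f$ does not depend on $\omega$. Let $A$ be a ball. For $g\in G$, the invariance of $f$ and of the law of $\PP$ give
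\[
  \E\sum_{x,y\in\PP}f(\PP,x,y)\one_A(x)\one_A(gy)
  =\E\sum_{x,y\in\PP}f(\PP,x,y)\one_A(g^{-1}x)\one_A(y).
\]
Integrate over $g$ using \eqref{eq:haar}, and apply \eqref{eq:palm}. The result is \eqref{eq:mtp} multiplied by $\lambda\Vol(A)^2$.
\end{proof}

Let $\omega$ be a finitary unimodular percolation, and let $h(x)=h(\PP_o,\omega,x)$ be invariant. Applying \eqref{eq:mtp} to $f(x,y)=h(x)\one_{C(x)}(y)/|C(x)|$ gives the usual averaging identity
\begin{equation}\label{eq:avg}
  \E\,\frac{1}{|C(o)|}\sum_{x\in C(o)}h(x)=\E\,h(o).
\end{equation}

We also need two deterministic lemmas about the boundary layer
\[
  \partial_rU=\{y\in U:B(y,r)\not\subset U\}
\]
of a set $U\subset\M$. The first compares it with an edge boundary.

\begin{lemma}\label{lem:boundary}
Let $P\subset\M$ be locally finite, let $C\subset P$ be finite and nonempty, and put $U=\bigcup_{x\in C}\V(x)$. For all $r,R>0$,
\[
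  \Vol(\partial_rU)\le\sum_{x\in C}\Vol\bigl(\V(x)\setminus B(x,R)\bigr)+b(R+2r)\,|\partial_EC|.
\]
\end{lemma}

\begin{proof}
Let $y\in\partial_rU$, say $y\in\V(x)$ with $x\in C$. The sum accounts for the case $d(x,y)\ge R$, so suppose that $d(x,y)<R$. If a cell $\V(z)$ meets $B(y,r)$ at $w$, then $d(z,w)\le d(x,w)<R+r$, and so $d(z,y)<R+2r$. Thus the connected set $B(y,r)$ is covered by finitely many closed cells that meet it, all with nuclei in $B(y,R+2r)$. One of these nuclei is $x\in C$, and another is outside $C$ because $B(y,r)\not\subset U$. By connectedness, two of these cells, one of each kind, intersect. Hence $y$ is within distance $R+2r$ of the endpoint in $C$ of an edge of $\partial_EC$. The set of such points has volume at most $b(R+2r)|\partial_EC|$.
\end{proof}

The second turns a set with a thin boundary layer into an almost invariant set.

\begin{lemma}\label{lem:folner}
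Let $r>0$ and $0<\epsilon\le\frac12$, and let $U\subset\M$ be a Borel set of finite volume with $\Vol(\partial_rU)<\epsilon\Vol U$. Then there is a Borel set $F$ with $0<\Vol F<\infty$ and $\Vol(sF\sd F)\le4\epsilon\Vol F$ for all $s\in S_r$.
\end{lemma}

\begin{proof}
For a Borel set $D\subset\M$, define $\varphi_D:\M\to[0,1]$ by
\[
  \varphi_D(go)=\int_K\one_D(kg^{-1}o)\,dk.
\]
The right side does not change when $g$ is multiplied on the right by an element of $K$, so this is well defined. By \eqref{eq:haar}, $\int\varphi_D\,d\!\Vol=\Vol D$.

Put $A=U\setminus\partial_rU$ and let $s\in S_r$. The points $kg^{-1}o$ and $k(sg)^{-1}o$ are at distance $d(o,so)<r$. If the first is in $A$, the second is therefore in $U$. Hence $\varphi_A(x)\le\varphi_U(sx)$ for all $x\in\M$, and the level sets $A_t=\{\varphi_A>t\}$ and $U_t=\{\varphi_U>t\}$ satisfy $sA_t\subset U_t$. Since
\[
  \int_0^1\Vol A_t\,dt=\Vol A>(1-\epsilon)\Vol U=(1-\epsilon)\int_0^1\Vol U_t\,dt,
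\]
there is a $t>0$ with $\Vol A_t>(1-\epsilon)\Vol U_t$. Take $F=A_t$. Both $F$ and $sF$ lie in $U_t$, which has finite volume, so
\[
  \Vol(sF\sd F)\le2(\Vol U_t-\Vol F)\le2\epsilon\Vol U_t\le4\epsilon\Vol F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\Rightarrow(2)$. Let $\PP_o$ be a distributional lattice. Given $r,\epsilon>0$, choose $F$ as in \eqref{eq:folner}. We may assume that $F\subset B(o,\rho)$ for some $\rho$: start with $\epsilon/2$ and intersect with a large ball.

Given $\PP_o$, choose independently for each vertex $x$ an isometry $g_x$ from the Haar probability measure on the coset $\{g:go=x\}$. Take also an independent Poisson process on $\M\times[0,\infty)$ with intensity $\Vol\otimes\,dt$, and regard the second coordinate as time. The \emph{label} of $x$ is the first Poisson point to arrive in $g_xF$. Declare an edge open when its endpoints have the same label.

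This rule is equivariant, so the percolation is unimodular by Proposition~\ref{prop:mtp}. It is finitary, because all vertices with label $(z,t)$ lie in $B(z,\rho)$.

Condition on $\PP_o$ and the isometries, and let $x\sim o$ with $d(o,x)<r$. The first arrival in $g_oF\cup g_xF$ is uniformly distributed in that set, and the two labels agree exactly when it lands in $g_oF\cap g_xF$. Since $g_o^{-1}g_x\in S_r$, the edge from $o$ to $x$ is closed with conditional probability
\[
  \frac{\Vol(g_oF\sd g_xF)}{\Vol(g_oF\cup g_xF)}
  \le\frac{\Vol(F\sd g_o^{-1}g_xF)}{\Vol F}\le\epsilon.
\]
Every edge of $\partial_EC(o)$ is closed. So \eqref{eq:avg}, with $h(x)$ the number of closed edges at $x$, gives
\[
  \E\,\frac{|\partial_EC(o)|}{|C(o)|}
  \le\epsilon\,\E\deg(o)+\E\,\bigl|\{x\sim o:d(o,x)\ge r\}\bigr|.
\]
As $\E\deg(o)<\infty$, the right side tends to $0$ when $\epsilon\to0$ and $r\to\infty$.

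\smallskip
$(2)\Rightarrow(3)$. Distributional lattices exist, by Proposition~\ref{prop:exist} below.

\smallskip
$(3)\Rightarrow(1)$. Let $\PP_o$ be as in (3), and fix $r>0$ and $0<\epsilon\le\frac12$. Let $v(x)$ be the volume of the set of points whose only nearest nucleus is $x$. These sets are disjoint, and each contains a ball about its nucleus. In particular $a=\E\,v(o)>0$. Since $\E\Vol\V(o)<\infty$, we can choose first $R$, and then a finitary unimodular percolation, so that
\[
  \E\Vol\bigl(\V(o)\setminus B(o,R)\bigr)+b(R+2r)\,\E\,\frac{|\partial_EC(o)|}{|C(o)|}<\epsilon a.
\]
Put $U=\bigcup_{x\in C(o)}\V(x)$, so that $\sum_{x\in C(o)}v(x)\le\Vol U\le\sum_{x\in C(o)}\Vol\V(x)$. Lemma~\ref{lem:boundary} and \eqref{eq:avg} give
\[
  \E\,\frac{\Vol(\partial_rU)}{|C(o)|}<\epsilon a\le\epsilon\,\E\,\frac{\Vol U}{|C(o)|}\le\epsilon\,\E\Vol\V(o)<\infty.
\]
Hence some realization of $U$ has $\Vol(\partial_rU)<\epsilon\Vol U<\infty$. By Lemma~\ref{lem:folner}, $\M$ is amenable.
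\end{proof}

\begin{remark}\label{rem:facets}
Suppose that adjacency is instead defined by asking $\V(z)\cap\V(z')$ to have dimension $n-1$, where $n=\dim\M$. The only step that needs a further argument is the last one in Lemma~\ref{lem:boundary}.

Minimizing geodesics do not branch. So if $y\in\V(x)$, every point other than $y$ on a minimizing geodesic from $y$ to $x$ has $x$ as its only nearest nucleus. In particular, intersections of distinct cells have empty interior, and so have dimension at most $n-1$. Now let $U'$ be the union of the cells with nuclei outside $C$. In the lemma, the disjoint open sets $B(y,r)\setminus U'$ and $B(y,r)\setminus U$ are both nonempty, so $U\cap U'$ disconnects $B(y,r)$. A connected $n$-manifold cannot be disconnected by a set of dimension at most $n-2$, and a finite union of closed sets of dimension at most $n-2$ has dimension at most $n-2$ \cite[Chapters III and IV]{HW}. Therefore two cells meeting $B(y,r)$, one with nucleus in $C$ and one not, intersect in dimension $n-1$, as required.
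\end{remark}

\section{Existence of distributional lattices in symmetric spaces}\label{sec:exist}

The example in \cite[Theorem 3.3]{Paquette} is the Poisson process, which calls for tail and volume growth estimates. Any example suffices for Theorem~\ref{thm:main}. We use a random net, obtained by iterating Mat\'ern's hard-core thinning \cite{Matern}.

\begin{proposition}\label{prop:exist}
There is a distributional lattice in $\M$.
\end{proposition}

\begin{proof}
Let $\Pi_1,\Pi_2,\dots$ be independent Poisson processes on $\M$ with intensity $\Vol$. Put $Q_0=\emptyset$. Form $Q_j$ by adding to $Q_{j-1}$ each $x\in\Pi_j$ for which $B(x,1)$ contains no other point of $Q_{j-1}\cup\Pi_j$. Then $\PP=\bigcup_jQ_j$ is stationary, and its points are at mutual distance at least $1$.

Fix $y\in\M$. Almost surely, some $\Pi_j$ has a point $x\in B(y,1)$ and no other point in $B(y,2)$. Either $x$ is added at step $j$ or $Q_{j-1}$ meets $B(x,1)$. In both cases $d(y,\PP)<2$. Using a countable dense set of points $y$, we see that almost surely $d(\cdot,\PP)\le2$ everywhere.

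Thus $\PP$ has positive finite intensity, each cell lies within distance $2$ of its nucleus, and adjacent nuclei are within distance $4$. The balls of radius $1/2$ about the nuclei are disjoint, so degrees are at most $b(5)/b(1/2)$. Cell volumes are at most $b(3)$. By \eqref{eq:palm}, both bounds hold almost surely at the root of $\PP_o$.
\end{proof}

\end{document}
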